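# The two-sample problem for interacting point processes: exact tests and the minimax cost of dropping the Poisson assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent point processes in dimension $d$ are observed once each. Their points may interact in an arbitrary unknown way up to distance $r$. We test equality of their activities, which are the intensities in the Poisson case. We construct tests of finite-sample level $\alpha$ without stationarity, mixing or parametric assumptions, and determine what this validity costs.

When the mean number of neighbours is bounded, one aggregated test satisfies an oracle inequality and is adaptive over Hölder balls against locally stable Gibbs alternatives, at any temperature. For general $r$, the minimax separation rate over $s$-Hölder differences of Poisson intensities, $s\ge d/2$, is $m^{-1/2}+(mn)^{-s/(4s+d)}$. Here $n$ and $m$ are the orders of the numbers of points and of isolated points at the largest allowed intensity. For every $s$, uniformly consistent testing is possible if and only if $m\to\infty$. The lower bounds come from a constraint that every valid test must satisfy. Finally, for a bounded number of neighbours and under a discretization condition, any Poisson test with vanishing errors can be made valid under all interactions using $1+o(1)$ times as many points.

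## 1. Introduction

Let $N^1$ and $N^{-1}$ be independent finite point processes on the torus $\mathbb X=\mathbb R^d/\mathbb Z^d$. Densities are taken with respect to the Poisson process with intensity $n\,dx$, and we call $n\ge1$ the exposure. Fix $0<r\le1/10$. A process with density $p$ has *range $r$* and *activity $f$* if $p(\emptyset)>0$ and
$$p(\omega\cup\{x\})=f(x)\,p(\omega)\qquad\text{whenever }\operatorname{dist}(x,\omega)>r. \tag{1.1}$$
We assume that $N^1$ and $N^{-1}$ have range $r$ and activities $f$ and $g$, and we test $(H_0)$ "$f=g$" against $(H_1)$ "$f\neq g$". The interactions are unknown and may differ between the two processes. A test has *level $\alpha$* if it rejects with probability at most $\alpha$ for every such pair with $f=g$.

Condition (1.1) covers Poisson processes, for which $f$ is the intensity. It covers all finite-range Markov, or Gibbs, processes [19], in particular the *pairwise interaction processes*
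$$p(\omega)\propto\prod_{x\in\omega}f(x)\prod_{\{x,y\}\subset\omega}c(x,y),\qquad c\geq 0,\quad c(x,y)=1\text{ if }\operatorname{dist}(x,y)>r. \tag{1.2}$$
It also covers counting processes on $[0,1)$ with stochastic intensity $n\lambda(t,\omega\cap[t-r,t))$, for which
$$f(x)=\lambda(x,\emptyset)\exp\Big(-n\int_x^{(x+r)\wedge1}[\lambda(t,\{x\})-\lambda(t,\emptyset)]\,dt\Big).$$
For linear Hawkes processes with a common excitation kernel of memory $r$, $(H_0)$ is therefore equality of the baselines.

For Poisson processes, Fromont, Laurent and Reynaud-Bouret [5] showed that flipping the sample labels at random calibrates kernel statistics exactly. They aggregated these statistics into adaptive tests which require smoothness only of $f-g$. The theory has since been developed extensively for independent observations [4, 12, 13, 22]. Han, Kim and Kim [8] obtain asymptotically valid minimax tests for the mean measures of non-Poisson processes, from many independent replicates. With one realization of each process, the nonparametric comparisons that we know rely on a Poisson model [2, 21] or on asymptotics under weak dependence [9, 25].

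Interactions create a real obstacle. Labels are no longer exchangeable, and two realizations of the same Gibbs law can lie in different phases and have different numbers of points per unit volume. We ask whether finite-sample validity and optimal power can still be had together, and for which ranges.

Our tests flip only the labels of points that are isolated in the pooled process. Coeurjolly and Morsli [3] used isolated points to estimate the constant activity of one stationary Gibbs process, with asymptotic guarantees. Conditioning on locations to remove a common baseline is also used in [11], with parametric interactions. Exactness of the flips is a short observation. Our main results concern the power that they allow, and the fact that other calibrations cannot improve it.

Let $\kappa=n\,\mathrm{Vol}(B(0,r))$, let $L$ bound the sum of the two conditional intensities, and put
$$q=e^{-L\kappa},\qquad m=nq .$$
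We obtain the following results.

- For bounded $\kappa$, an oracle inequality of the type proved in [5] holds against all locally stable alternatives (Theorem 2).
- For every $r$ and every $s\ge d/2$, the minimax rate against Poisson alternatives is $m^{-1/2}+(mn)^{-s/(4s+d)}$. For Poisson and Gibbs alternatives alike, and for every $s>0$, the problem is solvable exactly when $\log n-L\kappa\to\infty$ (Theorem 3 and Corollary 2).
- For bounded $\kappa$, Poisson tests with vanishing errors can be made valid under all interactions with asymptotically no extra data (Theorem 4).

Section 2 gives the exact calibration and a converse for arbitrary valid tests. Section 3 treats aggregation, Section 4 the minimax rates, and Section 5 the conversion of Poisson tests. The proofs are in Section 6.

We now fix notation. The pooled process is $N=N^1\cup N^{-1}$, and $\varepsilon_x=\sigma$ if $x\in N^\sigma$. Two points of $N$ are *neighbours* if their distance is at most $r$. The connected components of this graph are the *clusters*, and $I$ is the set of points without neighbours. We write $\delta=f-g$ and $\theta=(f-g)/(f+g)$, with $0/0=0$, and $\|\cdot\|$ is the $\mathbb L^2(\mathbb X)$ norm. When $1/h$ is an integer, the *cells of side $h$* are the cubes of the regular partition of $\mathbb X$. Positive constants $c,C$ may change from line to line and never depend on $n$ or $r$.

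Fix $\alpha,\beta\in(0,1)$ with $\alpha+\beta<1$. For a class $\mathcal A$ of pairs of laws, $\rho(\Phi,\mathcal A)$ is the infimum of the $\rho>0$ such that the test $\Phi$ has power at least $1-\beta$ at every member of $\mathcal A$ with $\|f-g\|>\rho$. Its infimum over all level $\alpha$ tests, possibly randomized, is $\rho^*(\mathcal A)$.

The following assumptions, with fixed $0<a<L$, are used only for power.

**Assumption 1** (local stability). The densities satisfy $p^\sigma(\omega\cup\{x\})\le b_\sigma(x)p^\sigma(\omega)$ for all $\omega$, $x$ and $\sigma=\pm1$, where $b_1+b_{-1}\le L$.

**Assumption 2.** $f+g\ge a$.

Assumption 1 implies $f+g\le L$, and is equivalent to this bound for Poisson processes. It imposes no decay of correlations.

## 2. Exact calibration and its limits

### 2.1. The labels of isolated points

**Proposition 1.** *Conditionally on $N$ and on the labels outside $I$, the labels $(\varepsilon_x)_{x\in I}$ are independent with means $\theta(x)$. Under $(H_0)$ they are independent Rademacher variables.*

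*Comment.* Any statistic can thus be calibrated by resampling the labels in $I$ while holding the others fixed. The statistic may use all the labels, which will be essential in Sections 4 and 5.

### 2.2. A constraint on every valid test

One might hope to draw evidence from the other labels too, by estimating the interactions or by being conservative. The next theorem limits all such attempts.

Let $\mathbb P_0$ be the law of two independent Poisson processes with activity $L/2$. Let $G$ be the union of the clusters that contain two neighbours with the same label. Let $G'$ be the cluster of the point whose first coordinate in $[0,1)$ is smallest, with $G'=\emptyset$ if $N=\emptyset$. Both $G$ and $G'$ are recorded with their labels.

**Theorem 1.** *Let $\Phi$ be a test with values in $[0,1]$.*

*(a) If $\Phi$ rejects with probability at most $\alpha$ for all pairs of processes (1.2) with equal activities, then $\mathbb E_0[\Phi\mid G]\le\alpha$ a.s.*

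*(b) If this is required only for two copies of the same process (1.2), then $\mathbb E_0[\Phi\mid G']\le4\alpha$ a.s.*

*Comment.* A cluster containing an odd cycle belongs to $G$ whatever its labels. By (a), the labels of all such clusters cannot by themselves justify a rejection, even when they are all equal. They can only guide the use of the remaining data.

## 3. Multiple testing procedures

### 3.1. Description of the procedure

Let $(S_\lambda)_{\lambda\in\Lambda}$ be a finite family of nonzero finite-dimensional subspaces of $\mathbb L^2(\mathbb X)$. Let $\Pi_\lambda$ be the orthogonal projection onto $S_\lambda$, and suppose that its kernel satisfies $\sup_xK_\lambda(x,x)\le D_\lambda$. Choose weights with $\sum_\lambda e^{-w_\lambda}\le1$ and put $t_\lambda=1+w_\lambda$. We apply the statistics of [5] to the isolated points:
$$T_\lambda=\sum_{x\ne y\in I}K_\lambda(x,y)\,\varepsilon_x\varepsilon_y .$$
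The test $\Phi_\alpha$ rejects if some $T_\lambda$ exceeds the $(1-\alpha e^{-w_\lambda})$ quantile of its distribution under Rademacher labels, given $N$. It has level $\alpha$ by Proposition 1.

### 3.2. An oracle type condition

**Theorem 2.** *Suppose $\kappa\le\kappa_0$. Under Assumptions 1 and 2, $\Phi_\alpha$ has power at least $1-\beta$ whenever*
$$\|f-g\|^2\ge C\min_{\lambda:\ D_\lambda t_\lambda\le cn}\left\{\|(f-g)-\Pi_\lambda(f-g)\|^2+\frac{\sqrt{D_\lambda t_\lambda}+t_\lambda}{n}\right\}. \tag{3.1}$$
*The constants depend only on $d,a,L,\kappa_0,\alpha,\beta$.*

For $s,R>0$, let $\mathcal H(s,R)$ be the set of functions on $\mathbb X$ whose derivatives of order $\ell=\lceil s\rceil-1$ are $(s-\ell)$-Hölder with constant $R$. Let $\mathcal G_s$ be the class of pairs of range $r$ that satisfy Assumptions 1 and 2 and have $f-g\in\mathcal H(s,R)$. Let $\mathcal P_s\subset\mathcal G_s$ consist of its Poisson pairs.

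**Corollary 1.** *Let $n\ge16$ and $\kappa\le\kappa_0$. For $0\le J\le\bar J=\lfloor d^{-1}\log_2n\rfloor$, let $S_J$ be the space of functions constant on cells of side $2^{-J}$, and let $w_J=2\log(\bar J-J+1)+\log(\pi^2/6)$. For all $s,R>0$,*
$$\rho(\Phi_\alpha,\mathcal G_s)\le C\begin{cases}\big(\sqrt{\log\log n}/n\big)^{2s/(4s+d)},&s>d/4,\\[2pt] n^{-s/d},&s\le d/4.\end{cases}$$

*Comments.*

1. The test does not use $s,R,a,L$, and no smoothness is required of $f+g$ or of the interactions. Since $L$ and $\kappa_0$ are arbitrary, models with coexisting phases are included.
2. The first rate is the classical adaptive rate for independent observations [4, 10, 23]. Corollary 2 shows that it is minimax up to the iterated logarithm, and that the second rate is minimax when $\kappa\ge1$.

## 4. Uniform separation rates for every range

**Theorem 3.** *There are constants depending only on $d,s,R,a,L,\alpha,\beta$ such that, for all $n\geq1$ and $0<r\le1/10$,*
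$$\rho^*(\mathcal P_s)\ge c\min\left\{1,\ m^{-1/2}+(mn)^{-s/(4s+d)}+r^s\right\}, \tag{4.1}$$
$$\rho^*(\mathcal P_s)\le C\left(m^{-1/2}+(mn)^{-s/(4s+d)}+m^{-s/d}\right), \tag{4.2}$$
$$\rho^*(\mathcal G_s)\le C\left(m^{-2s/(4s+d)}+m^{-s/d}\right). \tag{4.3}$$
*With $r^s$ removed, (4.1) holds for all tests satisfying the hypothesis of Theorem 1(a). If $d\ge2$ and $4\alpha+\beta<1$, it also holds, with $r^s$ removed, for all tests satisfying the hypothesis of Theorem 1(b).*

Since $\mathcal P_s\subset\mathcal G_s$, comparing these bounds gives the following.

**Corollary 2.**

*(i) If $s\ge d/2$ and $m\ge1$, then*
$$\rho^*(\mathcal P_s)\asymp m^{-1/2}+(mn)^{-s/(4s+d)}.$$

*(ii) If $1\le\kappa\le\kappa_0$, then for every $s>0$,*
$$\rho^*(\mathcal G_s)\asymp\rho^*(\mathcal P_s)\asymp n^{-2s/(4s+d)}+n^{-s/d}.$$

*(iii) For every $s>0$ and every sequence $r=r_n$, each of $\rho^*(\mathcal P_s)$ and $\rho^*(\mathcal G_s)$ tends to zero if and only if $\log n-L\kappa\to\infty$.*

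*Comments.*

1. Discarding the non-isolated points gives the rate $m^{-2s/(4s+d)}$. Part (i) improves on it by using those points as a training sample. The resulting trade-off has the form found by Gerber and Polyanskiy [7] for likelihood-free testing with $n$ simulations and $m$ observations. Here the division into two samples is forced by validity.
2. If $L\kappa=\gamma\log n$ with $0<\gamma<1$, the exponent in (i) is $\min\{(2-\gamma)s/(4s+d),\,(1-\gamma)/2\}$. It changes form at $\gamma=d/(2s+d)$.
3. For $d\ge2$, the boundary in (iii) is the connectivity threshold of the random geometric graph with intensity $nL$ [18]. In these dimensions, if $4\alpha+\beta<1$, (i) and (iii) are unchanged when the null hypothesis is reduced to equality of the two laws.
4. For unbounded $\kappa$, we do not determine the exact rate over $\mathcal G_s$, or over $\mathcal P_s$ in every case with $s<d/2$.

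## 5. Making an arbitrary Poisson test valid

For bounded $\kappa$ the isolated points may be a very small fraction of the data, so one expects to lose a constant factor in sample size. At the threshold of consistent detection this loss does not occur.

Let $\mathcal F_n$ be any sets of Poisson pairs with $a\le f+g\le L$. Call them *discretizable* if there are cell sides $h_n$, with $nh_n^d/\log n\to\infty$, for which the following holds. Each $(f,g)\in\mathcal F_n$ has an approximation $(\tilde f,\tilde g)$ with the same sum, with $\tilde f/(\tilde f+\tilde g)$ constant on each cell, and with
$$\sup_{\mathcal F_n}\ n\int\Big[\big(\sqrt f-\sqrt{\tilde f}\big)^2+\big(\sqrt g-\sqrt{\tilde g}\big)^2\Big]\longrightarrow0. \tag{5.1}$$

**Theorem 4.** *Let $n\,\mathrm{Vol}(B(0,r_n))\le\kappa_0$ and let $(\mathcal F_n)$ be discretizable. Suppose that tests $\Psi_n$ at exposure $n$ have errors tending to zero, uniformly over the Poisson null hypothesis and over $\mathcal F_n$. Then there are exposures $n'=(1+o(1))n$ and randomized tests at exposure $n'$ which have level $\alpha$ for all processes of range $r_n$, and whose power tends to one uniformly over $\mathcal F_n$.*

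*Comment.* The smallest exposure that allows consistent detection is thus preserved together with its leading constant, even when that constant is unknown. For $|\theta|\le1/2$, discretizability only asks that $\theta$ be within $o(n^{-1/2})$ of its cell averages in $\mathbb L^2$. In dimension one this holds when $\theta$ ranges over any subset of a Hölder ball of order greater than $1/2$. The condition is more restrictive in higher dimensions.

## 6. Proofs

### 6.1. Proof of Proposition 1

Write $f_1=f$ and $f_{-1}=g$. The labelled pooled process $\xi$ has density $p(\xi)=p^1(N^1)p^{-1}(N^{-1})$ with respect to a Poisson process of intensity $2n$ with independent fair labels. Repeated use of (1.1) gives
$$p(\xi)=p(\xi\setminus I)\prod_{x\in I}f_{\varepsilon_x}(x).$$
The set $I$ is determined by $N$, so the proposition follows. $\square$

Mecke's formula [15] for the reference process, combined with (1.1), also gives, for $u\ge0$,
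$$\mathbb E\sum_{x\in I}u(x,\xi\setminus\{x\})=n\int(f+g)(x)\,\mathbb E\big[u(x,\xi)\mathbf 1_{N\cap B(x,r)=\emptyset}\big]dx. \tag{6.1}$$
The same argument applies to pairs. Dropping the indicators, we get, for deterministic $u\ge0$,
$$\mathbb E\sum_{x\in I}u(x)\le n\int u\,(f+g),\qquad \mathbb E\sum_{x\ne y\in I}u(x,y)\le n^2\|f+g\|_\infty^2\iint u . \tag{6.2}$$

### 6.2. Two auxiliary lemmas

The first lemma takes the place of a mixing assumption.

**Lemma 1.** *There is $c_0\in(0,1/4]$, depending only on $d$, with the following property. Under Assumption 1, for measurable $u:\mathbb X\to[0,1]$ and $M=m\int u\,(f+g)$,*
$$\mathbb P\Big(\sum_{x\in I}u(x)\le c_0M\Big)\le e^{-c_0M}.$$

*Proof.* Condition on $\xi$ outside $B(x,r)$. By Assumption 1, the total weight of the configurations with $k$ points in this ball is at most $(L\kappa)^k/k!$ times the weight of the empty one. The ball is therefore empty with conditional probability at least $q$.

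Partition $\mathbb X$ into cubes of side $1/\lceil\sqrt d/r\rceil$. Divide them into $C_d$ families so that distinct cubes of one family are more than $2r$ apart. One family $(Q_i)$ carries at least a fraction $1/C_d$ of $\int u\,(f+g)$. Put $X_i=\sum_{x\in I\cap Q_i}u(x)$. A cube contains at most one isolated point, so $0\le X_i\le1$.

Let $\mathcal O_i$ be generated by $\xi$ outside the $r$-neighbourhood of $Q_i$. The variables $X_l$ with $l\ne i$ are $\mathcal O_i$-measurable. By (6.1) and the first paragraph,
$$\mathbb E[X_i\mid\mathcal O_i]\ge m\int_{Q_i}u\,(f+g).$$
Use $e^{-x}\le1-x/2$ on $[0,1]$ and remove the factors one at a time. This gives $\mathbb E e^{-\sum X_i}\le e^{-M/(2C_d)}$. Markov's inequality proves the lemma with $c_0=1/(4C_d)$. $\square$

The second lemma is a version of the known fact that histograms suffice for testing over Hölder classes of any order; see [1]. Let $o_j$ be the oscillation of $\delta$ on the $j$th cell of side $h$.

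**Lemma 2.** *For every $\eta>0$ there is $C_\eta=C(\eta,s,d)$ such that all $\delta\in\mathcal H(s,R)$ satisfy*
$$\sum_jh^do_j^2\le\eta\|\delta\|^2+C_\eta R^2h^{2s}.$$

*Proof.* Extend $\delta$ periodically. Let $K$ be an odd integer, and let $A_j$ be the cube of side $Kh$ concentric with cell $j$. On $A_j$, $\delta$ differs by at most $CR(Kh)^s$ from its Taylor polynomial $P$ of degree $\lceil s\rceil-1$. Equivalence of norms on polynomials gives
$$(Kh)^2\sup_{A_j}|\nabla P|^2\le C(Kh)^{-d}\int_{A_j}P^2.$$
Hence
$$o_j^2\le CK^{-2}(Kh)^{-d}\int_{A_j}\delta^2+CR^2(Kh)^{2s}.$$
Since $\sum_j\int_{A_j}\delta^2=K^d\|\delta\|^2$, it suffices to take $K$ large. $\square$

### 6.3. Proof of Theorem 1

We construct null laws that reproduce a given value of $G$ or $G'$, together with the conditional law of the remaining points.

**Conditional laws.** Fix a possible value $\gamma=\gamma^1\cup\gamma^{-1}$ of $G$, and let $V(\gamma)=\{x:\operatorname{dist}(x,\gamma)>r\}$. We have $G(\gamma\cup\omega)=\gamma$ exactly when $\omega\subset V(\gamma)$ and $\omega$ has no two neighbours with the same label. Thus, under $\mathbb P_0$ and given $G=\gamma$, the remaining points form two independent hard-core processes on $V(\gamma)$, each with activity $L/2$ and exclusion distance $r$.

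In case (b), intersect $V(\gamma)$ with $\{x:x_1>\min_{y\in\gamma}y_1\}$, and take $V(\emptyset)=\emptyset$. Given $G'=\gamma$, the remaining points form two independent Poisson processes with activity $L/2$ on this set.

In both cases, denote the law of the remainder by $H_\gamma$. It is the law of two independent copies of a process (1.2).

**Freezing a configuration.** We may assume that no distance in $\gamma$ equals $r$ and that no first coordinate equals $0$. Surround each $x\in\gamma$ by a cube $Q_x$. Take the cubes so small that they are disjoint, avoid $V(\gamma)$, and allow each point to move in its cube without changing the neighbour graph.

Let $u_x$ be real numbers, let $v_{xy}\in[-\infty,\infty)$ be given for the edges of $\gamma$, and let $t>1$. Define a process (1.2) as follows.

- On $V(\gamma)$, use the activity and interaction of $H_\gamma$.
- On $Q_x$, use the activity $t^{u_x}/(n\mathrm{Vol}(Q_x))$, and forbid two points in the same cube.
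- For an edge $xy$, use the interaction $t^{v_{xy}}$ between $Q_x$ and $Q_y$.

All other interactions equal one, and the activity is zero elsewhere. The set $S\subset\gamma$ of occupied cubes has probability proportional to $t^{W(S)}$, where
$$W(S)=\sum_{x\in S}u_x+\sum_{\text{edges }xy\subset S}v_{xy}.$$
As $t\to\infty$, the law of $S$ tends to the uniform law on the maximizers of $W$. Given $S$, the points are uniform in their cubes. The part on $V(\gamma)$ is independent of them.

**Weights for (a).** Define the depth of $x\in\gamma$ as its graph distance to the set of points having a neighbour with the same label. All depths are finite. A point of depth $k\ge1$ has a neighbour of depth $k-1$, necessarily with the opposite label.

Put $M=|\gamma|+1$. Set $u_x=-1$ at depth $0$ and $u_x=M^{-k}$ at depth $k\ge1$. We use these numbers for both processes, so their activities agree. For process $\sigma$, set $v_{xy}=4$ if both ends have label $\sigma$, and $v_{xy}=-\infty$ otherwise.

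We claim that $\gamma^\sigma$ is the unique maximizer for process $\sigma$. Let $S\ne\gamma^\sigma$ have finite score, and let $k$ be the smallest depth at which the two sets differ.

Suppose $k=0$. Let $S$ omit $i$ points of $\gamma^\sigma$ and include $i'$ points of $\gamma^{-\sigma}$ at this depth. It loses at least $i/2$ edges of weight $4$. Its net loss at depth zero is therefore at least $2i-i+i'\ge1$.

Suppose $k\ge1$. Each point of $\gamma^{-\sigma}$ at depth $k$ has a neighbour in $\gamma^\sigma$ at depth $k-1$, and that neighbour belongs to $S$. Such a point cannot be in $S$. Hence $S$ omits a point of $\gamma^\sigma$ at depth $k$, and loses at least $M^{-k}$ there.

In either case the gain at greater depths is at most $|\gamma|M^{-k-1}<M^{-k}$. This proves the claim. In the limit, the two processes select $(\gamma^1,\gamma^{-1})$ with probability one.

**Weights for (b).** Put $s_x=\varepsilon_x(2\mathbf 1_{x\in S}-1)$. Up to an additive constant, $\sum_{\text{edges }xy}s_xs_y$ has the form $W(S)$. We use it for both processes. Since $\gamma$ is connected, its maximizers are the sets for which $s$ is constant, namely $\gamma^1$ and $\gamma^{-1}$. In the limit, the two processes select $(\gamma^1,\gamma^{-1})$ with probability at least $1/4$.

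**Conclusion.** Put $\alpha'=\alpha$ in case (a) and $\alpha'=4\alpha$ in case (b). Let $\tilde\gamma$ be obtained by moving each point of $\gamma$ uniformly in its cube. Letting $t\to\infty$ in the level condition gives
$$\mathbb E\int\Phi(\tilde\gamma\cup\omega)\,H_\gamma(d\omega)\le\alpha' .$$
As the cubes shrink, $\mathrm{Vol}(V(\tilde\gamma)\triangle V(\gamma))\to0$ uniformly, so $H_{\tilde\gamma}\to H_\gamma$ in total variation. The local averages at $\gamma$ of the bounded function
$$\tilde\gamma\mapsto\int\Phi(\tilde\gamma\cup\omega)H_{\tilde\gamma}(d\omega)$$
thus have upper limit at most $\alpha'$. By Lebesgue's differentiation theorem, this function is at most $\alpha'$ almost everywhere. Given their cardinalities and labels, $G$ and $G'$ have absolutely continuous laws. This completes the proof. $\square$

### 6.4. Proof of Theorem 2

Fix an index attaining the minimum in (3.1) and omit it from the notation. Put $k_x=K(x,\cdot)\in S$, so that $\|k_x\|^2\le D$ and $\dim S\le D$. Define
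$$A=\big(K(x,y)\mathbf 1_{x\ne y}\big)_{x,y\in I},\qquad \Gamma=\sum_{x\in I}k_x\otimes k_x,$$
$$z=\sum_{x\in I}\theta(x)k_x,\qquad \Delta=\sum_{x\in I}K(x,x)\theta(x)^2 .$$
The matrix $A$ is a Gram matrix of norm $\|\Gamma\|_{\rm op}$ minus its diagonal. Hence $\|A\|_{\rm op}\le\|\Gamma\|_{\rm op}$.

We claim that, if $n\|\delta\|^2$ is large enough, the following bounds hold together with probability at least $1-\beta/2$:
$$\sum_{x\in I}\theta(x)\delta(x)\ge cn\|\delta\|^2,\qquad \sum_{x\in I}|\theta(x)(\delta-\Pi\delta)(x)|\le Cn\|\delta\|\,\|\delta-\Pi\delta\|, \tag{6.3}$$
$$\Delta\le CnD\|\delta\|^2,\qquad\|A\|_{\rm F}^2\le Cn^2D,\qquad\|\Gamma\|_{\rm op}\le C(n+D\sqrt n). \tag{6.4}$$
The first is Lemma 1 with $u=\theta\delta/L$, since $m\ge e^{-L\kappa_0}n$. The next three follow from (6.2) and Markov's inequality. Assumption 2 is used for $\Delta$.

For the last bound we use stochastic domination [6]: a process with $p(\omega\cup\{x\})\le b(x)p(\omega)$ can be realized as a subset of a Poisson process with intensity $nb$. Thus $N\subset\tilde N$, where $\tilde N$ is Poisson with intensity $nL$, and $\Gamma\preceq\tilde\Gamma=\sum_{x\in\tilde N}k_x\otimes k_x$. Moreover,
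$$\mathbb E\tilde\Gamma=nL\,\mathrm{Id}_S,\qquad \mathbb E\|\tilde\Gamma-\mathbb E\tilde\Gamma\|_{\rm F}^2=nL\int K(x,x)^2dx\le nLD^2.$$
Markov's inequality finishes the proof of the claim.

Now condition on a configuration $N$ satisfying (6.3) and (6.4). If the constant $C$ in (3.1) is large enough, (6.3) gives
$$\|z\|\,\|\delta\|\ge\langle z,\Pi\delta\rangle=\sum_{x\in I}\theta(x)\Pi\delta(x)\ge cn\|\delta\|^2 .$$
So $\|z\|^2\ge cn^2\|\delta\|^2$. If the constant $c$ in (3.1) is small enough, it follows that $\Delta\le\|z\|^2/2$. By Proposition 1,
$$\mathbb E[T\mid N]=\|z\|^2-\Delta\ge\|z\|^2/2 .$$

Expand $T$ in the independent centred variables $\varepsilon_x-\theta(x)$. Since $(A\theta)_x=\langle k_x,z\rangle-K(x,x)\theta(x)$ and $1\le D\le n$,
$$\begin{aligned}\operatorname{Var}(T\mid N)&\le4|A\theta|^2+2\|A\|_{\rm F}^2\\&\le8\|\Gamma\|_{\rm op}\|z\|^2+8D\Delta+2\|A\|_{\rm F}^2\le C\big(n\sqrt D\,\|z\|^2+n^2D\big).\end{aligned}$$

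The Hanson–Wright inequality [20] states that, for Rademacher $\varepsilon$ and a symmetric matrix $A$ with zero diagonal, $\varepsilon^\top A\varepsilon$ exceeds $C(\|A\|_{\rm F}\sqrt u+\|A\|_{\rm op}u)$ with probability at most $2e^{-u}$. As $Dt\le n$, the critical value is at most
$$C\big(n\sqrt{Dt}+t(n+D\sqrt n)\big)\le Cn\big(\sqrt{Dt}+t\big).$$
By (3.1), we can make $\|z\|^2$ exceed $n(\sqrt{Dt}+t)$ by any fixed factor. The critical value is then at most $\|z\|^2/4$, and Chebyshev's inequality bounds the conditional acceptance probability by $\beta/2$. $\square$

### 6.5. Proof of Corollary 1

Here $D_J=2^{Jd}$ and $t_J\le C\log\log n$. Lemma 2 gives
$$\|\delta-\Pi_J\delta\|^2\le\eta\|\delta\|^2+C_\eta R^22^{-2Js}.$$
For small $\eta$, the first term is absorbed in the left side of (3.1).

If $s>d/4$, choose $2^J\asymp(n/\sqrt{\log\log n})^{2/(4s+d)}$. For large $n$ we have $D_Jt_J\le cn$ and $t_J\le D_J$, and the first rate follows.

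If $s\le d/4$, choose $J=\bar J-J_0$, with a fixed $J_0$ large enough that $D_Jt_J\le cn$. Then $t_J$ is bounded, and both remaining terms in (3.1) are $O(n^{-2s/d})$.

Bounded values of $n$ are covered by $\|\delta\|\le L$. $\square$

### 6.6. Proof of the upper bounds in Theorem 3

For (4.2), all points of $N$ are called *training points*, and $n_*=n$. For (4.3), only the points of $I$ are training points, and $n_*=m$. In both cases, under the alternative and given $N$, the labels of the training points are independent with means $\theta(x)$. Put
$$\rho=m^{-1/2}+(mn_*)^{-s/(4s+d)}+m^{-s/d}.$$
Let $A\geq1$ be a large constant. Since $\|\delta\|\le L$, we may assume $A\rho^{1/s}\le1$. Choose cells of side $h\in[A\rho^{1/s},2A\rho^{1/s}]$. Then
$$mh^d\ge A^d,\qquad mn_*h^d\rho^4\ge1. \tag{6.5}$$

**The test.** Cut each cell into two halves, and set $k=\lceil c_0amh^d/2\rceil$ and $k_*=\lceil c_0an_*h^d/2\rceil$. Call a cell *full* if its first half contains at least $k$ isolated points and its second half contains at least $k_*$ training points.

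In a full cell $j$, let $Y_j$ be the average label of the first $k$ isolated points of the first half, in lexicographic order. Let $Z_j$ be the corresponding average for $k_*$ training points of the second half. Reject if
$$T:=\sum_{j\text{ full}}Y_jZ_j>\Big(\frac{2\log(1/\alpha)}k\sum_{j\text{ full}}Z_j^2\Big)^{1/2}. \tag{6.6}$$
Under $(H_0)$, given $N$ and the $Z_j$, the labels entering the $Y_j$ are independent and fair. Hoeffding's inequality shows that the test has level $\alpha$.

**Power.** Suppose $\|\delta\|\ge C_1\rho$. Take $A$ large enough that each cell is full with probability at least $1-\beta/4$. This is possible by (6.5), Lemma 1 and, in the Poisson case, Chebyshev's inequality for the number of training points. By Markov's inequality, the full cells carry at least half of $\int\delta^2$ with probability at least $1-\beta/2$. Condition on such a configuration $N$.

By continuity of $\delta$, there are points $x_j,y_j$ in the closure of cell $j$ such that
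$$\mathbb E[Y_jZ_j\mid N]=v_j\delta(x_j)\delta(y_j),\qquad L^{-2}\le v_j\le a^{-2}.$$
For any $x$ in that cell, $\delta(x_j)\delta(y_j)\ge\delta(x)^2/2-3o_j^2$. For large $C_1$, Lemma 2 therefore gives
$$\mathbb E[T\mid N]\ge h^{-d}\Big(\frac{\|\delta\|^2}{4L^2}-\frac3{a^2}\sum_jh^do_j^2\Big)\ge ch^{-d}\|\delta\|^2 .$$
The same lemma gives $\sum_j\sup_{\text{cell }j}\delta^2\le Ch^{-d}\|\delta\|^2$.

The variables $Y_j,Z_j$ are conditionally independent, with variances at most $1/k$ and $1/k_*\le1/k$. Thus both $\operatorname{Var}(T\mid N)$ and the conditional mean of the squared threshold in (6.6) are at most
$$Ch^{-d}\Big(\frac1{kk_*}+\frac{\|\delta\|^2}k\Big).$$
By (6.5), the ratio of this quantity to $\mathbb E[T\mid N]^2$ is at most
$$\frac C{mn_*h^d\|\delta\|^4}+\frac C{m\|\delta\|^2}\le\frac C{C_1^2}.$$
For large $C_1$, the inequalities of Chebyshev and Markov bound the conditional acceptance probability by $\beta/2$. This proves (4.2). It also proves (4.3), since $m^{-1/2}\le m^{-2s/(4s+d)}$ for $m\ge1$. $\square$

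### 6.7. Proof of the lower bounds in Theorem 3

We treat both hypotheses of Theorem 1. In case (a), let $U$ be the union of the bipartite clusters, including isolated points. In case (b), with $d\geq2$, let $U=N\setminus G'$. The set $U$ does not depend on the labels. Moreover, $N\setminus U$ with its labels is a function of $G$ in case (a) and of $G'$ in case (b).

**Lemma 3.** *Let $N$ be Poisson with intensity $nL$, and let $\eta>0$. There is a set $F(N)\subset N$ such that*
$$\mathbb P(U\not\subset F)\le\eta,\qquad\mathbb E|F|\le C(\eta,d,L)\,m,$$
*and $F(N\cup\{y\})\cap N\subset F(N)$ for every $y$.*

*Proof.* Write $\mu=L\kappa$. If $\mu$ is below any fixed constant, take $F=N$. We may therefore assume that $\mu$ is large.

*Case (a).* Take $F=U$. The inclusion property holds because subgraphs of bipartite graphs are bipartite. By Mecke's formula, it suffices to show that the cluster of an added point $0$ is bipartite with probability at most $Cq$.

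Cover $B(0,r)$ by $k_d$ sets of diameter at most $r$. A bipartite cluster has no triangle, so each of its points has at most $k_d$ neighbours. The point $0$ is isolated with probability $q$. The probability that it has exactly $k\ge1$ neighbours, the farthest being at distance between $tr$ and $(t+dt)r$, is
$$q\,\frac{d\,\mu^k t^{dk-1}}{(k-1)!}\,dt.$$
Call this farthest neighbour $y$. The number of points in $B(y,r)\setminus B(0,r)$ is conditionally Poisson with mean at least $c\mu t$. It is at most $k_d$ with probability at most $Ce^{-c\mu t/2}$. The required probability is hence at most
$$q+Cq\sum_{k=1}^{k_d}\mu^k\int_0^1t^{dk-1}e^{-c\mu t/2}dt\le q+Cq\sum_{k=1}^{k_d}\mu^{k-dk}\le Cq .$$

*Case (b).* Extend $N$ periodically to $\mathbb R^d$. Let $F$ consist of the points whose cluster in this extension has diameter at most $1/10$. The inclusion property is clear.

Penrose [17] proved that, for a homogeneous Poisson process in $\mathbb R^d$, $d\ge2$, the probability that a typical point is isolated, given that its cluster is finite, tends to one as $\mu\to\infty$. Membership in $F$ is determined within distance $1/5$, where the torus and $\mathbb R^d$ agree. An added point therefore belongs to $F$ with probability at most $2q$, and $\mathbb E|F|\le2Lm$.

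By Mecke's formula and the Cauchy–Schwarz inequality, the point with smallest first coordinate belongs to $F$ with probability at most
$$nL\int_0^1(2qe^{-nLt})^{1/2}dt\le2\sqrt{2q}\le\eta/2.$$
It remains to show that, with probability at least $1-\eta/2$, all points outside $F$ lie in one cluster. We use a boundary argument of the kind found in [18].

Tile the torus by $\ell^d$ cubes of diameter less than $r/2$ and volume at least $cr^d$. Suppose a connected subset of $\mathbb R^d$ has diameter greater than $1/20$ and meets only empty tiles. Then the torus contains a chain of $\lceil c\ell\rceil$ distinct empty tiles, each touching the next. Such a chain exists with probability at most
$$\ell^d(3^de^{-c\mu})^{\lceil c\ell\rceil}.$$
For large $\mu$ this is at most $\eta/2$, uniformly in $\ell$. Assume that there is no such chain.

Take two distinct clusters of the extension. Let $K,K'$ be the unions of the closed balls of radius $r/2$ around their points. These sets are closed, connected and disjoint. Let $O$ be the component of $\mathbb R^d\setminus K$ containing $K'$. In $\mathbb R^d$, every component of the complement of a closed connected set has connected boundary [24, Chapter II]. Thus $\partial O\subset\partial K$ is connected.

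No process point is at distance less than $r/2$ from $\partial K$, so $\partial O$ meets only empty tiles. It is therefore contained in a closed ball $B$ of radius $1/20$. Since $d\ge2$, the set $\mathbb R^d\setminus B$ is connected, so it is either contained in $O$ or disjoint from $O$. Accordingly $K\subset B$ or $K'\subset B$. Hence at most one cluster has diameter greater than $1/10$. $\square$

**Reduction.** Let $\mathbb P_\theta$ be the Poisson pair with $f=L(1+\theta)/2$ and $g=L(1-\theta)/2$. The law of $N$ does not depend on $\theta$. Let $\mathbb Q_\theta$ be obtained from $\mathbb P_\theta$ by replacing the labels in $U$ with independent fair labels. Then
$$\frac{d\mathbb Q_\theta}{d\mathbb P_0}=\prod_{x\in N\setminus U}(1+\theta(x)\varepsilon_x)$$
is a function of $G$ or $G'$. Theorem 1 gives $\mathbb E_{\mathbb Q_\theta}\Phi\le\alpha'$, with $\alpha'=\alpha$ or $4\alpha$.

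Fix $\eta=(1-\alpha'-\beta)/3$ and take $F$ from Lemma 3. Given a prior on $\theta$, let $\bar{\mathbb P}$ and $\bar{\mathbb Q}$ be the two mixtures. Let $\mathrm{KL}_N$ be the Kullback–Leibler divergence of $\bar{\mathbb P}(\cdot\mid N)$ from $\bar{\mathbb Q}(\cdot\mid N)$. Pinsker's inequality yields
$$\mathbb E_{\bar{\mathbb P}}\Phi\le\alpha'+\eta+\big(\mathbb E[\mathrm{KL}_N\mathbf 1_{U\subset F}]\big)^{1/2}. \tag{6.7}$$
If the last term is at most $\eta$, the test has power less than $1-\beta$ at some alternative in the support of the prior.

We use the fact that the divergence of a sign with mean $u$ from a fair sign lies between $u^2/2$ and $u^2$.

**The term $m^{-1/2}$.** Take the constant function $\theta=c\min(1,m^{-1/2})$. Then $\mathrm{KL}_N\le\theta^2|U|$. For small $c$, Lemma 3 and (6.7) give the lower bound $c\min(1,m^{-1/2})$. We may now assume $m\ge1$.

**The term $(mn)^{-s/(4s+d)}$.** Fix a nonzero smooth function $\psi$ supported in $(0,1)^d$, with $|\psi|\le1$ and $\int\psi=0$. Let $\psi_j$ be its copy, with the same height, rescaled to the $j$th cell of side $h$. With independent fair signs $\zeta_j$, put
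$$\theta=b\sum_j\zeta_j\psi_j,\qquad b=c_1h^s . \tag{6.8}$$
For small $c_1$, these alternatives belong to $\mathcal P_s$, and $\|f-g\|=Lb\|\psi\|$.

Given $N$, distinct cells are independent under both mixtures. Consider a cell with $n_j$ points. First reveal its labels outside $U$, which have the same law under both mixtures. Then reveal its labels in $U$ one by one.

Before one of the latter is revealed, let $u$ be the posterior mean of $\zeta_j$ under $\bar{\mathbb P}$. The next label contributes at most $b^2\mathbb E[u^2\mid N]$ to the divergence. Also, $\mathbb E[u^2\mid N]/2$ is at most the mutual information between $\zeta_j$ and the labels already revealed. This information is at most the mean divergence of their law given $\zeta_j$ from the law of fair labels, hence at most $(n_j-1)b^2$. The chain rule gives
$$\mathrm{KL}_N\le2b^4\,\#\{(x,y):x\in U,\ y\in N\setminus\{x\},\ x,y\text{ in the same cell}\}.$$

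On $\{U\subset F\}$, we may replace $U$ by $F$ in this bound. Apply Mecke's formula to $y$ and use the inclusion property of Lemma 3. We obtain
$$\mathbb E[\mathrm{KL}_N\mathbf 1_{U\subset F}]\le2b^4\,nLh^d\,\mathbb E|F|\le Cc_1^4\,mn\,h^{4s+d}.$$
Choose $h=1/\lceil(mn)^{1/(4s+d)}\rceil$ and $c_1$ small. Then (6.7) gives the second term of (4.1), under either hypothesis of Theorem 1.

**The term $r^s$.** Use (6.8) with $h=1/\lceil\sqrt d/r\rceil$. Set $g=(a+L)/4$ and $f=g(1+\theta)$. For small $c_1$, these Poisson pairs belong to $\mathcal P_s$ and satisfy $\|f-g\|\ge cr^s$.

Since $\int\psi=0$, the mixture density of $N^1$ is proportional to
$$g^{|\omega|}\prod_j\ \frac12\sum_{\zeta=\pm1}\ \prod_{x\in\omega\cap\text{cell }j}(1+b\zeta\psi_j(x)).$$
If $\operatorname{dist}(x,\omega)>r$, the cell of $x$ is empty, and adding $x$ multiplies this density by $g$. The mixture thus has range $r$ and activity $g$, so the mixed pair belongs to $(H_0)$. Every level $\alpha$ test has average power at most $\alpha<1-\beta$ against these alternatives. This completes the proof of Theorem 3. $\square$

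### 6.8. Proof of Theorem 4

By (5.1), replacing $(f,g)$ by $(\tilde f,\tilde g)$ changes the law of the data by $o(1)$ in total variation, uniformly, at any exposure up to $2n$. We may thus assume that $\theta$ is constant on cells of side $h=h_n$.

Let $e_n>0$ tend to zero and bound both errors of $\Psi_n$. For an integer $j$, put $k=j^2$ and $B=\binom{k+j}{k}$. Let $j=j_n\to\infty$ so slowly that
$$B\sqrt{e_n}\to0,\qquad(2\sqrt{e_n})^{-1/k}\ge kB/\alpha \tag{6.9}$$
for large $n$. Set $n'=n(k+j)/k$ and $\tau=c_0e^{-2L\kappa_0}/4$.

**The test.** Give each point of $N$ an independent uniform colour in $\{1,\dots,k+j\}$. Independently choose a uniform set $\mathcal T$ of $\lceil\tau(k+j)\rceil$ colours. Let $\mathcal E$ be the event that each cell contains at least as many isolated points as points with colour in $\mathcal T$.

On $\mathcal E$, choose a permutation $\pi$ of $N$ that preserves the cells and sends every point with colour in $\mathcal T$ into $I$. Make this choice without using the labels. Outside $\mathcal E$, let $\pi$ be the identity. Put $\varepsilon'_x=\varepsilon_{\pi(x)}$.

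For a set $S=\{i_1<\dots<i_k\}$ of colours, evaluate $\Psi_n+e_n$ on the points with colour in $S$, labelled by $\varepsilon'$. Let $M_{S,l}>0$ be the average of this value when the labels of the colours $i_{l+1},\dots,i_k$ are replaced with independent fair labels. Call a colour $i$ *active* if, for some $S$ and $l\geq1$ with $i_l=i$,
$$M_{S,l}/M_{S,l-1}\ge kB/\alpha .$$
Reject if $\mathcal E$ holds and $\mathcal T$ contains an active colour.

**Level.** Under $(H_0)$, condition on $N$, the colours and $\mathcal T$, and suppose that $\mathcal E$ holds. By Proposition 1, the labels $\varepsilon'$ of any one colour in $\mathcal T$ are independent, fair and independent of all other labels. If $i_l\in\mathcal T$, the ratio $M_{S,l}/M_{S,l-1}$ therefore has conditional mean one. There are at most $kB$ such ratios. Markov's inequality and a union bound give level $\alpha$.

**Power.** Under the alternative, the labels within each cell are independent and identically distributed given $N$. Applying $\pi$ does not change their conditional law. Consequently the coloured process with labels $\varepsilon'$ is independent of $\mathcal T$. Its colour classes are independent Poisson pairs with activities $(f,g)$ and exposure $n/k$.

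Fix $S$. We have $M_{S,k}\ge1/2$ with probability at least $1-2e_n$. Fair relabelling produces a Poisson null pair, so $\mathbb EM_{S,0}\le2e_n$. Thus
$$M_{S,k}/M_{S,0}\ge1/(2\sqrt{e_n})$$
with probability at least $1-4\sqrt{e_n}$. By (6.9), one of the $k$ successive ratios is then at least $kB/\alpha$.

It follows that, with probability at least $1-4B\sqrt{e_n}$, every set of $k$ colours contains an active colour. There are then at least $j+1$ active colours. The independent set $\mathcal T$ misses all of them with probability at most $(1-\tau)^{j+1}\to0$.

Finally, consider a cell $Q$ and put $v=n'\int_Q(f+g)\ge anh^d$. Since $n'\le2n$, Lemma 1 shows that $Q$ contains more than $4\tau v$ isolated points, except with probability at most $e^{-4\tau v}$. For large $n$, the number of its points with colour in $\mathcal T$ is Poisson with mean at most $2\tau v$. This number exceeds $4\tau v$ with probability at most $e^{-cv}$. Hence
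$$\mathbb P(\mathcal E^c)\le2h^{-d}e^{-cnh^d}\to0.$$
All these bounds are uniform over $\mathcal F_n$. $\square$
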